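\documentclass[pre,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Solute-induced order and the solubility minimum in the Bell-Lavis model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Bell-Lavis model of water as a solvent by rigorous methods. Simulations by Szortyka, Fiore, Barbosa and Henriques showed that inert solute favors the structured liquid, and that its temperature of minimum solubility (TmS) equals the temperature of maximum density (TMD). They conjectured that an attractive solute has its TmS above the TMD. We show that the inert solution, at any concentration, is the pure solvent at a shifted chemical potential. We then prove that every concentration between $(5-2\sqrt5)/3\approx17.6\%$ and $1/3$ orders the solvent at low temperature, uniformly up to infinite chemical potential. For strong hydrogen bonds and low pressure, we prove the conjecture for a one-site solute with isotropic attraction of any strength, and derive an asymptotically exact equation for the TmS and the TMD. For general attractive solutes the conjecture is false. A solute which also attracts the bonding arms, or which covers two sites, can have its minimum below the TMD, at the solvent parameters used in the simulations.
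\end{abstract}

\maketitle

\section{Introduction}

The assembly of membranes and the folding of proteins depend on the reluctance of water to dissolve apolar groups. This reluctance has an unusual dependence on temperature. The solubility of a noble gas in water first falls on heating, passes through a minimum, and then rises~\cite{Ba66}. Since the density of water has a maximum, it is natural to look for a common cause.

Theories of hydration divide the insertion of a solute into the opening of a cavity and the addition of attractive forces~\cite{Pr77}. Guillot and Guissani studied the resulting solubility in atomistic simulations~\cite{Gu93}. Garde {\it et al.} used an information theory model to examine how the minimum depends on solute size and attraction~\cite{Ga99}. The minimum also appears in an isotropic solvent with two length scales~\cite{Bu07}. On the lattice, Buzano, De Stefanis and Pretti obtained the main signatures of hydrophobic hydration in a cluster approximation~\cite{Bu05}.

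One of the simplest solvents with directional bonds is that of Bell and Lavis (BL)~\cite{Be70}. It has a gas phase, a structured liquid (SL) with a honeycomb network of bonds, and a dense non-structured liquid (NSL). Its phase diagram is known from cluster approximations and simulations~\cite{Ba08,Fi09,Si14,Fe20}. Proofs of low temperature order in pure lattice models of water go back to Heilmann and Huckaby~\cite{He79}.

Szortyka, Fiore, Barbosa and Henriques simulated the BL model with inert solute~\cite{Sz12}. They found that $10\%$ of solute extends the SL phase to very high chemical potentials, whereas $2\%$ does not. They also showed that the temperature of minimum solubility (TmS) of this solute equals the temperature of maximum density (TMD). From an approximate factorization of the insertion probability, they conjectured that attraction moves the TmS above the TMD, and they left this question and the role of solute size open. Similar ordering, and the same coincidence of the two lines, were found for inert solute in an associating lattice gas~\cite{Sz12b}. To our knowledge, neither the solute-induced order nor the conjecture has been treated without simulation or approximation.

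Here we reduce the inert solution exactly to the pure solvent, and prove that solute above an explicit concentration maintains order at arbitrarily high chemical potential. We prove the conjecture for small isotropic solutes in a strongly bonded solvent at low pressure, and we show that it fails for other attractive solutes.

The model is defined in Sec.~II and its low temperature expansion is set up in Sec.~III. Sec.~IV treats the phase diagram with inert solute, Sec.~V treats solubility, and Sec.~VI contains the conclusions.

\section{The Bell-Lavis solvent}

Each site $i$ of a triangular lattice is empty ($s_i=0$) or holds a molecule in one of two orientations ($s_i=\pm1$). Let $e_1,e_2,e_3$ be unit lattice vectors at $120^\circ$ to each other, and direct every edge from $i$ to $i+e_m$. A molecule with $s_i=\pm1$ has three arms, along $\pm e_m$. An edge therefore carries a hydrogen bond when its ends, read in its direction, are $(+,-)$. With the bond energy and $k_B$ set to one,
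\begin{equation}
{\cal H}=-N_{hb}-\zeta N_{pair}-\mu N .
\end{equation}
Here $N_{hb}$, $N_{pair}$ and $N$ count bonds, neighboring pairs of molecules and molecules. We take $0\le\zeta<1/3$, write $\beta=1/T$, and define
\begin{equation}
p=1+\zeta+\tfrac23\mu,\qquad a=-\mu-6\zeta,\qquad b=\mu+3+3\zeta,\qquad \delta=b-a=3p+6\zeta .
\end{equation}

As in cluster treatments~\cite{Be70,Bu05}, we share the energy among elementary triangles. Each edge belongs to two triangles and each site to six. The sides of a triangle form a directed cycle, so at most one of them is a bond. On $V$ sites, $E={\cal H}+pV$ is the sum of the following triangle energies:
\begin{equation}
\begin{array}{l|c|l}
\text{content of the triangle}&\text{energy}&\text{name}\\ \hline
\text{two molecules, bonded}&0&\text{perfect}\\
\text{three molecules, one bond}&a/6&\text{soft}\\
\text{three molecules, no bond}&1/2+a/6&\text{hard}\\
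\text{two molecules, not bonded}&1/2&\text{hard}\\
\text{one molecule}&b/6&\text{hard}\\
\text{no molecule}&p/2&\text{hard}
\end{array}
\label{table}
\end{equation}

Label the three sub-lattices by $\ell_i\in\{0,1,2\}$, with $\ell_{i+e_m}=\ell_i+1$ modulo 3. We call $\ell_i-s_i$, modulo 3, the {\it color} of site $i$. A triangle is perfect exactly when its vertices have the same color, and bonded molecules always have the same color. In the window
\begin{equation}
-\tfrac32(1+\zeta)<\mu<-6\zeta
\label{window}
\end{equation}
we have $p>0$ and $0<a<3/2<b$. There are then three ground states, one for each color, and $p$ is their pressure. In ground state $k$, the sites of sub-lattice $k$ are empty {\it cages}, and the remaining sites form a fully bonded honeycomb lattice $L_k$. For $\mu>-6\zeta$, the ground states consist of soft triangles and have the macroscopic degeneracy of the triangular Ising antiferromagnet~\cite{Wa50}.

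We denote the solvent density by $\rho$ and the fraction of sites holding solute by $x$. An inert solute occupies one site and interacts only by exclusion. As in Ref.~\cite{Sz12}, temperature is varied at fixed $\mu$. We define the TMD as the upper end of the maximal interval $(0,T)$ on which $\rho$ increases. The TmS is the upper end of the maximal such interval on which the solubility decreases, and is infinite if the decrease never stops.

Three questions guide the rest of the paper. How does inert solute change the phase diagram? Can it order the solvent where the pure ground state is frustrated? Does attraction always raise the TmS above the TMD?

\section{Low temperature expansions}

In this section $\mu$ lies in the window (\ref{window}). An {\it excitation} is a configuration which differs from a ground state on a finite, nonempty set of sites. An {\it interstitial} is a molecule in a cage, and a {\it vacancy} is a missing network molecule. Let $D$ be the number of dangling arms, that is, arms which form no bond. Counting arms gives
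\begin{equation}
E=\tfrac12(1+\zeta)D-\tfrac32p\,\Delta N-\zeta N_u ,
\label{arms}
\end{equation}
where $\Delta N$ is the excess number of molecules and $N_u$ is the number of unbonded neighboring pairs. The same expression gives ${\cal H}$ for finitely many molecules on an empty lattice.

\medskip\noindent{\bf Lemma 1.} {\it Every excitation has $D\ge3$ and
\begin{equation}
E\ge aD/3+\delta N_1/6,
\label{lower}
\end{equation}
where $N_1$ counts the triangles with one molecule. The excitations with $D=3$ are one interstitial ($E=a$) and one vacancy ($E=b$). Those with $D=4$ are two adjacent vacancies, with energy $d=2b-1-\zeta$. Those with $D=5$ consist of vacancies only.}

\medskip\noindent{\it Proof.} A molecule has exactly one arm on the sides of each triangle that contains it. Since $a<3/2$, each entry of (\ref{table}) is at least $a/6$ times the number of dangling arms on the sides of the triangle. The excess is $\delta/6$ for a triangle with one molecule. Each arm lies on two triangles, which gives Eq.~(\ref{lower}).

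Let the background be ground state 0, and let $M_k\subset L_k$ be the set of molecules of color $k$. Then $D$ is the total number of boundary edges of the finite sets $L_0\setminus M_0$, $M_1$ and $M_2$, each taken in its own honeycomb lattice. By duality, such a boundary is the perimeter of a union of unit triangles. For a nonempty set it is at least 3, and it equals 3 or 4 only for one site or two adjacent sites, respectively. If $D\le5$, only one of the three sets is nonempty. If this set is $M_1$ or $M_2$, it consists of interstitials in an intact network, with three dangling arms each. $\square$

\medskip
To pass from excitations to averages we use Pirogov-Sinai theory~\cite{Pi75,Za84,Bo89}. The reference states are the three ground states and the empty lattice, which represents the gas. Two triangles which share a side, and are each perfect or empty, belong to the same reference state. Every other triangle costs at least $a/6$. This is the Peierls condition required by the theory.

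The theory then gives the following for all $\beta\ge\beta_0$, where $\beta_0$ and a constant $\tau>0$ depend only on a positive lower bound for $a$. The partition function with boundary condition $q$, divided by the weight of the reference state, is that of a gas of mutually avoiding contours $\gamma$. The weight $K_q(\gamma)$ is a Boltzmann factor times ratios of partition functions in the interior of $\gamma$. At least one $q$ is {\it stable}, and for stable $q$ one has $K_q(\gamma)\le e^{-\tau\beta|\gamma|}$, so that the cluster expansion converges. The periodic Gibbs states are the mixtures of the stable phases.

The three SL phases are stable together, by symmetry. The pressure always obeys $P\ge p$. Hence the gas can be stable only if
\begin{equation}
\beta p\le\beta P\le\sum_{\gamma\ni0}K_{gas}(\gamma).
\label{gas}
\end{equation}
At fixed $\mu$ this fails for large $\beta$, and the SL phases are then the only stable ones.

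\medskip\noindent{\bf Lemma 2.} {\it Fix a local event and a number $M$. Where the SL phase is stable, the probability of the event differs by $O(e^{-M\beta})$ from its probability in a sufficiently large fixed box, with the ground state outside. The same holds for the first two $\beta$ derivatives. The estimates are uniform when $a$ is bounded away from zero.}

\medskip\noindent{\it Proof.} Decompose the probability according to the external contours which meet or surround the sites involved. Each term is a product of their weights, a conditional probability in their interiors, and the exponential of a sum over clusters. The expressions for the box and for the infinite lattice differ only through contours or clusters that reach the boundary of the box. Their size is at least proportional to its radius $r$, so they contribute $O(e^{-c\beta r})$ with $c>0$. A $\beta$ derivative of a weight or of a conditional probability produces a factor bounded by a constant times the enclosed area. This factor is polynomial in the size and is absorbed by reducing $c$. It remains to take $r>M/c$. $\square$

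\medskip
Local averages may thus be computed from finite sums over excitations, with remainders that can be differentiated twice. We always average over the three SL phases. By Lemma 1 the cheapest excitation is the interstitial, so $\rho-\frac23\sim\frac23e^{-\beta a}$ and $\rho$ increases at low $T$. Since $\rho\to2/3$ also as $T\to\infty$, we have
\begin{equation}
0<T_{\rm MD}<\infty\qquad\text{throughout the window (\ref{window}).}
\label{tmd}
\end{equation}

\section{Phase diagram of the solvent with inert solute}

We begin with a reduction which holds at all temperatures.

\medskip\noindent{\bf Result 1.} {\it In the inert solution at $(\mu,T,x)$, with $0<x<1$, the solvent is distributed as the pure solvent at a chemical potential $\mu_0$ and density $\rho<1-x$, uniquely determined by
\begin{equation}
\mu=\mu_0+T\lambda(\rho),\qquad \lambda(\rho)=\ln\frac{1-\rho}{1-\rho-x}.
\label{shift}
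\end{equation}
The solute occupies the solvent-free sites at random.}

\medskip\noindent{\it Proof.} Give the solute a fugacity $z$ and sum over its positions. Each solvent-free site acquires the weight $1+z$, which replaces $\mu$ by $\mu_0=\mu-T\ln(1+z)$. These sites hold solute independently, with probability $z/(1+z)$. Thus $x=(1-\rho)z/(1+z)$, which gives Eq.~(\ref{shift}).

The pure isotherm $\rho(\mu_0)$, completed by vertical segments at coexistence, is nondecreasing and runs from 0 to 1. Along its part with $\rho<1-x$, the quantity $\mu_0+T\lambda(\rho)$ increases continuously and strictly from $-\infty$ to $\infty$. The solution therefore exists and is unique.

If the solute number is fixed instead, a solvent configuration acquires the factor $\binom{V-N}{xV}$. Its logarithm per site tends to a strictly concave function of $\rho$ with derivative $-\lambda$. The dominant density is again given by Eq.~(\ref{shift}). $\square$

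\medskip
This summation is elementary. It is in line with the insensitivity to inert solute noticed in Ref.~\cite{Bu05} and with the entropic interpretation given in Ref.~\cite{Sz12b}. It shows that the solute does not strengthen the bonds at given $\rho$ and $T$. In particular, solute cannot raise the highest temperature at which order occurs. A transition line $\mu_c(T)$ of the pure solvent, with density $\rho_c(T)$, moves to
\begin{equation}
\mu_c(T;x)=\mu_c(T)+T\ln\frac{1-\rho_c(T)}{1-\rho_c(T)-x}.
\label{line}
\end{equation}
It has a vertical asymptote where $\rho_c(T)=1-x$, which accounts for the shape of the line simulated at $10\%$. Where the equation of state is differentiable, Eq.~(\ref{shift}) also shows that the density increases with $T$ exactly when $(\partial\mu_0/\partial T)_\rho<-\lambda$. The anomalous region of the $\rho$--$T$ plane thus shrinks as $x$ grows.

The reduction does not decide whether order survives as $\mu\to\infty$. In that limit the soft triangles have an effective energy of order $T$, so they do not become rare on cooling. The next result deals with this regime.

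\medskip\noindent{\bf Result 2.} {\it Let $0\le\zeta<1/3$, $\mu_*>-\frac32(1+\zeta)$ and
\begin{equation}
\frac{5-2\sqrt5}{3}<x<\frac13 .
\label{threshold}
\end{equation}
There is $T_0>0$ such that, for all $T<T_0$ and all $\mu\ge\mu_*$, the solution has three distinct periodic Gibbs states which are translates of each other. In state $k$, with probability one, color $k$ has an infinite connected cluster and the remaining sites form only finite clusters.}

\medskip\noindent{\it Proof.} We first locate $\mu_0$, and then prove order for the pure solvent at $\mu_0$.

\medskip\noindent{\it (i) Location of $\mu_0$.} The function $y/[3(2+y)]$ equals $(5-2\sqrt5)/3$ at $y=\sqrt5$. We can therefore fix $y>\sqrt5$ with $y/[3(2+y)]<x$. Fix also $\mu_-<\mu_*$ in the window (\ref{window}), and put $\mu_+=-6\zeta-T\ln y$. We claim that $\mu_-<\mu_0<\mu_+$ for small $T$, uniformly in $\mu\ge\mu_*$.

In any translation-invariant Gibbs state of the pure solvent, the mean of $E$ per site is at most $T\ln3$, by the variational principle. At $\mu_-$, imperfect triangles thus have density $O(T)$, and $\rho=2/3+O(T)$. If $\mu_0\le\mu_-$, monotonicity of $\rho$ and $x<1/3$ make $\lambda$ bounded. Then $\mu\le\mu_-+O(T)<\mu_*$, a contradiction.

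At $\mu_+$, hard triangles have density $O(T)$. An empty site which touches no hard triangle is the center of a bonded hexagon. The molecules of a bonded hexagon around $i$ have color $\ell_i$. Two centers are therefore never adjacent, and their density is at most $1/3$. Given the hexagon, its center is empty with probability $1/(1+2e^{-\beta a})=y/(2+y)$. Hence, at $\mu_+$,
\begin{equation}
1-\rho\le\frac{y}{3(2+y)}+O(T)<x .
\end{equation}
The solution has $1-\rho>x$, so $\mu_0<\mu_+$.

From now on we consider the pure solvent in $(\mu_-,\mu_+)$. There $e^{\beta a}\ge y$, and each hard triangle costs at least a fixed $h>0$.

\medskip\noindent{\it (ii) Probability of a boundary.} Impose color 0 outside a large hexagon $\Lambda$. Call an edge a {\it wall} if its ends have different colors. A {\it boundary} $\Gamma$ is a maximal set of imperfect triangles connected across walls, together with the states of their vertices.

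Deleting the walls of $\Gamma$ divides the lattice into connected regions. Along the rim of a region, consecutive vertices of $\Gamma$ coincide or are joined by an edge which is not a wall. The rim is connected because $\Gamma$ is connected. These vertices thus have a common color, which we use to label the region. Suppose that the unbounded region has label 0. We show that
\begin{equation}
{\rm Prob}(\Gamma)\le e^{-\beta E(\Gamma)}\left(1+2e^{-\beta a}\right)^{-n_s/6},
\label{peierls}
\end{equation}
where $E(\Gamma)$ is the energy of the triangles of $\Gamma$ and $n_s$ is the number of soft ones. We remove $\Gamma$ by a shift, following Dobrushin~\cite{Do68}, and fill the freed sites in all possible ways, as Galvin and Kahn do for the hard-core gas~\cite{Ga04}.

Choose one of the six triangles $\{v_0=0,v_1,v_2\}$ at the origin, with $v_k$ on sub-lattice $k$. Every triangle is a translate of exactly one of these six by a vector $w$ of sub-lattice 0. We make the choice so that at least $n_s/6$ soft triangles of $\Gamma$ have the form $w+\{v_0,v_1,v_2\}$. Let $F$ be the set of these $w$.

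Let $R_k$ be the union of the regions with label $k$. In a configuration containing $\Gamma$, let $W_k$ be the set of sites of $R_k$ whose color is not $k$. No such site is a vertex of $\Gamma$, so all its neighbors lie in $R_k$. Distinct sets $W_k$ are therefore at lattice distance at least 3 from each other. Since the $v_k$ are mutual neighbors, the sets $W_k-v_k$ are at distance at least 2.

Form a new configuration by moving the states on $W_k$ to $W_k-v_k$ and putting ground state 0 everywhere else. Translation by $-v_k$ maps ground state $k$ to ground state 0, and no triangle meets two of the shifted sets. The imperfect triangles of the new configuration are thus exactly the translates of the old imperfect triangles outside $\Gamma$. The energy has decreased by $E(\Gamma)$.

Now take $w\in F$. For each $k$, the vertex $w+v_k$ of $\Gamma$ was occupied and lies on sub-lattice $k$, so its color was not $k$. It is therefore outside $R_k$, and is neither in $W_k$ nor adjacent to it. In the new configuration, $w$ is consequently an empty cage in a bonded hexagon. Each site of $F$ can independently be left empty or filled in two ways at cost $a$. Summing over these choices gives the factor $(1+2e^{-\beta a})^{|F|}$.

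All these configurations obey the boundary condition, because $W_0$, $R_1$, $R_2$ and $F$ lie in $\Lambda$ and $W_k-v_k\subset R_k$. Given $\Gamma$, each of them determines the original configuration. One empties $F$, and shifts back by $v_k$ the remaining deviations from ground state 0 that lie in $R_k$. Comparing their total weight with the partition function proves Eq.~(\ref{peierls}).

If $\Gamma$ has $n_h$ hard triangles, it follows that
\begin{equation}
{\rm Prob}(\Gamma)\le t_s^{\,n_s}\,t_h^{\,n_h},\qquad t_s=(2+y)^{-1/6},\qquad t_h=e^{-\beta h}.
\end{equation}

\medskip\noindent{\it (iii) Counting boundaries.} A soft triangle has two walls. One reads $(-,+)$, and the other reads $(+,+)$ or $(-,-)$. Follow a chain of distinct soft triangles across their walls. On crossing a wall with equal ends, the next vertex is forced to have the opposite sign. On crossing a wall $(-,+)$, there are two choices. The choice $+$ turns this wall by $120^\circ$ about its $+$ end in the course of two triangles. The choice $-$ turns it about its $-$ end. Three equal choices in succession close a ring of six triangles, so they cannot occur in a longer chain.

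The number of binary words without three equal consecutive letters obeys the Fibonacci recursion. There are thus $O(\phi^{n/2})$ chains of $n$ triangles starting from a given wall, where $\phi=(1+\sqrt5)/2$. Since
\begin{equation}
\phi^3=2+\sqrt5<2+y,
\end{equation}
we can fix $\theta>0$ with $\phi\,(t_se^\theta)^2<1$. Give soft and hard triangles the weights $t_se^\theta$ and $t_he^\theta$. The total weight of the chains from a given wall, including the empty chain, is then at most a constant $S$ independent of $T$.

A boundary without hard triangles is one closed chain. Any other boundary consists of hard triangles joined by chains. Starting from one hard triangle, visit the others in order of discovery. At each, record its state, for which there are at most 27 choices, and the at most three chains leaving it that have not yet been recorded. The record determines $\Gamma$. Boundaries with a hard triangle at a given position therefore have total weight at most $\sum_{j\ge1}(27t_he^\theta S^3)^j$, which is less than 1 for small $T$.

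A boundary of $n$ triangles which surrounds a given site has $O(n^2)$ possible starting positions. The probabilities of all such boundaries with outer label 0 thus sum to $O(n^2e^{-\theta n})$.

\medskip\noindent{\it (iv) The ordered states.} The outer rim of a cluster of sites with nonzero colors belongs to a boundary with outer label 0. Hence, for every site $i$,
\begin{equation}
{\rm Prob}(i\text{ is joined to distance }r\text{ by sites of nonzero color})\le Ce^{-\theta r/2},
\label{tail}
\end{equation}
uniformly in $\Lambda$ and in the chemical potential. This bound survives weak limits, mixtures, and averages over translations that preserve the sub-lattices. We obtain a periodic Gibbs state satisfying it at every point of $(\mu_-,\mu_+)$. If the density should jump at $\mu_0$, we take limits from both sides and mix them to obtain the density required by Result 1.

By Eq.~(\ref{tail}) and the Borel-Cantelli lemma, all clusters of nonzero color are finite, and no circuit of such sites surrounds a sufficiently large box. On the triangular lattice this implies an infinite cluster of color 0. Translation gives the states for colors 1 and 2, and the three states are mutually singular. Adding the solute as in Result 1 completes the proof. $\square$

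\section{Solubility of interacting solutes}

We now consider a solute at infinite dilution, in equilibrium with an ideal gas. Its Ostwald solubility is given by Widom's formula~\cite{Wi63},
\begin{equation}
\Sigma=\left\langle I\,e^{-\beta u}\right\rangle .
\label{widom}
\end{equation}
The average is over the pure solvent, $I$ is the indicator that the sites covered by the solute are empty, and $u$ is the insertion energy. For a one-site inert solute, $\Sigma=1-\rho$, which is the coincidence of TmS and TMD found in Ref.~\cite{Sz12}.

Let $n$ be the number of {\it contacts}, that is, of edges joining the solute to solvent molecules. Isotropic attraction means $u=-\epsilon n$ with $\epsilon>0$. To compare the TmS with the TMD, we need a regime in which the density maximum itself lies at low temperature. This happens for strong bonds and low pressure, where $\delta$ is small. Interstitials and vacancies then nearly cancel in the density, and pairs of vacancies compete with their difference.

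\medskip\noindent{\bf Result 3.} {\it There is $p_0>0$ with the following property. Let $0<p\le p_0$ and $\zeta^2\le p$. For a one-site solute with $u=-\epsilon n$,
\begin{equation}
T_{\rm mS}>T_{\rm MD}\qquad\text{for every }\epsilon>0 .
\label{order}
\end{equation}
For $0\le\epsilon\le p^{3/2}$, the solubility has exactly one stationary point in the range $\beta\ge\beta_1=\frac34\ln(1/p)$. It is the TmS, this temperature increases strictly with $\epsilon$, and $\beta=1/T_{\rm mS}$ satisfies
\begin{equation}
\delta\left(\beta-\tfrac23\right)e^{\beta/2}+2\epsilon\,e^{2\beta}=4+O(e^{-\beta/3}).
\label{main}
\end{equation}
The case $\epsilon=0$ gives the TMD. The initial displacement is
\begin{equation}
\left.\frac{dT_{\rm mS}}{d\epsilon}\right|_{\epsilon=0}=T_{\rm MD}^2\,e^{2/T_{\rm MD}}\left[1+O(T_{\rm MD})\right].
\label{slope}
\end{equation}}

\noindent{\it Proof.} The hypotheses give $\delta\le9\sqrt p$. Also $a,b=\frac32+O(\delta)$, $d=2+O(\delta)$ and $d-b\ge\frac12$. We work at $\beta\ge\beta_1$, which is large when $p_0$ is small. Primes denote $\beta$ derivatives, and all estimates are uniform.

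We first check that the liquid is stable. Contours above a suitable fixed size contribute $O(e^{-2\beta})$ to the sum in Eq.~(\ref{gas}). Gas partition functions are at least 1, so the weight of each smaller contour is at most a finite sum of Boltzmann factors of nonempty configurations. These have $D\ge3$, and hence ${\cal H}\ge\frac32-O(\delta)$ by Eq.~(\ref{arms}). The sum is therefore $O(e^{-7\beta/5})$. Since $p\ge e^{-4\beta/3}$, the gas is not stable.

We next expand the density with Lemmas 1 and 2. Per site there are $2/3$ interstitial states, $2/3$ network sites and one network edge. All other terms have energy at least $\frac52-O(\delta)$. Thus
\begin{equation}
\rho=\tfrac23+\tfrac23e^{-\beta a}-\tfrac23e^{-\beta b}-2e^{-\beta d}+O(e^{-\beta(d+1/3)}).
\label{rho}
\end{equation}

Let $\pi_j$ be the probability that an empty site has $j$ empty neighbors. Then, exactly,
\begin{equation}
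\Sigma=(1-\rho)e^{g},\qquad g=6\beta\epsilon+\ln\sum_{j=0}^6\pi_je^{-j\beta\epsilon}.
\end{equation}
For $j\ge1$ an excitation is needed, so $\pi_j$ and its first two derivatives are $O(e^{-\beta})$. Write $\partial_\epsilon g=\beta(6-J)$, where $J$ is the mean of $j$ with weights proportional to $\pi_je^{-j\beta\epsilon}$. The quantities $J$, $J'$ and $J''$ are $O(e^{-\beta})$ uniformly in $\epsilon\ge0$, because $\pi_0\ge1/2$ and $(1+\epsilon^2)e^{-\beta\epsilon}$ is bounded. Differentiating in $\beta$ and integrating from $\epsilon=0$, where $g=0$, we obtain
\begin{equation}
\partial_\epsilon g'=6+O(\beta e^{-\beta}),\qquad g'=\epsilon\left[6+O(\beta e^{-\beta})\right],\qquad g''=O(\epsilon\beta e^{-\beta}).
\label{g}
\end{equation}

The solubility decreases on heating where $G=(1-\rho)e^{\beta d}(\ln\Sigma)'$ is positive. By Eq.~(\ref{rho}),
\begin{equation}
G=A+B-2d+R,\qquad A=\tfrac23e^{\beta(d-b)}\left(ae^{\beta\delta}-b\right),\qquad B=(1-\rho)e^{\beta d}g',
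\end{equation}
where $R$ is independent of $\epsilon$ and $R,R'=O(e^{-\beta/3})$.

The factor $ae^{\beta\delta}-b$ is increasing and is at least $\delta(a\beta-1)>0$. Hence $A'\ge A/2$. By Eq.~(\ref{g}), $B=2\epsilon e^{\beta d}[1+O(\beta e^{-\beta})]$ and $B'\ge B/2$. At any zero of $G$, therefore,
\begin{equation}
G'\ge\tfrac12(2d-R)+R'>1 .
\end{equation}
So $G$ has at most one zero, and $G\to\infty$ as $\beta\to\infty$.

At $\beta_1$ we have $A=O(p^{1/8}\ln(1/p))$. If $\epsilon\le p^{3/2}$, we also have $B\le2+o(1)$ there, as $p\to0$. Hence $G(\beta_1)<0$, and the zero exists. It is the TmS, and for $\epsilon=0$ it is the TMD.

By Eq.~(\ref{g}), $\partial_\epsilon G>0$ for all $\epsilon\ge0$. The zero thus moves to higher temperature as $\epsilon$ grows. Moreover, for every $\epsilon>0$, $G$ is strictly positive at all $T\le T_{\rm MD}$. This proves Eq.~(\ref{order}).

At the zero $A\le5$, which forces $\beta\delta=O(e^{-\beta/2})$. Expanding $A$ and $B$ in $\beta\delta$ gives Eq.~(\ref{main}). Finally, at $\epsilon=0$ one has $G'=2+O(T)$ and $\partial_\epsilon G=2e^{2\beta}[1+O(T)]$ at the zero. Implicit differentiation gives Eq.~(\ref{slope}). $\square$

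\medskip
Does Eq.~(\ref{order}) hold for every attractive solute? The argument of Ref.~\cite{Sz12} replaces $u$ by its mean and assumes that heating weakens the attraction. Heating, however, also creates defects to which a solute may bind. We show that this can reverse the order of the two temperatures. Let $\nu$ be the number of solvent arms that point at the solute.

\medskip\noindent{\bf Result 4.} {\it Fix $0\le\zeta<1/3$ and $\mu$ in the window (\ref{window}). For all sufficiently small $\kappa>0$, each of the following solutes has a solubility minimum with $0<T_{\rm mS}<T_{\rm MD}$:

(a) a one-site solute with $u=-\kappa n-\eta\nu$, for any fixed $\eta$ in a suitable open interval of positive values;

(b) provided $20a\ge11b$, a solute covering two adjacent sites, with $u=-(b/8+\kappa)n$.

\noindent In both cases there is $m\in(0,a)$ such that, as $\kappa\to0$,
\begin{equation}
T_{\rm mS}=\frac{m}{\ln(1/\kappa)+O(1)} .
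\label{low}
\end{equation}}

Case (a) covers the whole window for both bond strengths simulated in Ref.~\cite{Sz12}, $\zeta=1/10$ and $\zeta=1/4$. Case (b) has contact attraction only, and includes the simulated values $\zeta=1/10$, $\mu=-1.6$.

\medskip\noindent{\it Proof.} Write $u=u_0-\kappa n$. A {\it level} is a value of $E+u_0$ on a ground state or excitation in which the solute sites are empty. By (\ref{table}), only finitely many levels lie below any given bound. We show that the lowest level is 0, attained with $n>0$, and that the next level $m$ is less than $a$.

In case (a), an empty cage of the ground state gives level 0, with $n=6$. The other configurations with $\nu=0$ have level at least $a$, by Lemma 1. The lowest level with $\nu\ge1$ is a continuous function $m(\eta)$. It is at least $a$ at $\eta=0$ and tends to $-\infty$ as $\eta\to\infty$. We choose $\eta$ in an interval on which $0<m(\eta)<a$.

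In case (b), ten edges leave the solute, and it covers at least one network site. There are three possibilities.
\begin{itemize}
\item If $D\le5$, the excitation consists of vacancies, and $E\ge b$ by Eq.~(\ref{arms}). A covered network site is adjacent to at least two empty cages outside the solute, so $n\le8$.
\item If $D\ge6$ and $n\le8$, Eq.~(\ref{lower}) gives $E\ge2a>b$.
\item If $D\ge6$ and $n\ge9$, both common neighbors of the two solute sites are occupied, since each accounts for two edges. Then $N_1\ge2$, and Eq.~(\ref{lower}) gives $E\ge(5a+b)/3\ge5b/4$.
\end{itemize}
In every case $E-bn/8\ge0$. A single vacancy together with an adjacent cage has $E=b$ and $n=8$, and attains level 0. Adding an interstitial to another cage next to this vacancy costs $a+\zeta$ and gains one contact. The resulting level is $a+\zeta-b/8$, which is positive. The condition $20a\ge11b$ implies $\zeta<3/20<b/8$, so this level is less than $a$. Hence $m<a$.

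Now apply Lemma 2 to Eq.~(\ref{widom}), with $M$ larger than $a+\max|u|$ and a box that contains configurations of levels 0 and $m$. The partition function of the box is $1+O(e^{-\beta a})$. For some $\alpha>0$ and all small $\kappa$,
\begin{equation}
\Sigma=\frac13\sum_{\text{level }0}e^{\beta\kappa n}+\frac13\sum_{\text{level }m}e^{-\beta(m-\kappa n)}+O(e^{-\beta(m+\alpha)}).
\end{equation}
Both sums are finite and nonempty. Differentiating twice shows that $\Sigma''>0$ for all $\beta$ above a value independent of $\kappa$. In this range, and as long as $\beta\kappa\le1$, we have $\Sigma'=\kappa C_1-e^{-\beta m}C_2$, where $C_1$ and $C_2$ lie between positive constants. Thus $\Sigma'$ vanishes at $m\beta=\ln(1/\kappa)+O(1)$, and by convexity it is positive at all larger $\beta$. This proves Eq.~(\ref{low}).

The TMD is positive by Eq.~(\ref{tmd}) and does not depend on $\kappa$. It therefore exceeds the TmS for small $\kappa$. $\square$

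\section{Conclusions}

We have examined the effect of solute on the BL solvent without simulations or cluster approximations. Inert solute only shifts the chemical potential of the solvent, so the phase diagram at every concentration follows from the pure one through Eq.~(\ref{shift}). At high chemical potential the solute keeps a fraction $x$ of the sites free of solvent. For $(5-2\sqrt5)/3<x<1/3$ this is enough to produce long-range order. The bound is a sufficient condition only. The simulations of Ref.~\cite{Sz12} suggest a threshold between $2\%$ and $10\%$, which our argument does not reach.

For a one-site solute with isotropic attraction, the TmS lies above the TMD when the bonds are strong and the pressure is low, and Eq.~(\ref{main}) locates both temperatures. We have not estimated $p_0$, so this statement is not established for $\zeta=1/10$ or $\zeta=1/4$. For attractive solutes in general the ordering is false. Attraction to the bonding arms can put the lowest-temperature solubility minimum below the TMD at every $0\le\zeta<1/3$, and for a two-site solute contact attraction alone can do so.

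The exact threshold concentration, and the solubility of interacting solutes at finite concentration, remain open.

\end{document}
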